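\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dn}{{\downarrow}}
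\newcommand{\ci}[3]{#1 \perp #2 \mid #3}
\newcommand{\smalltitle}[1]{\par\bigskip\noindent\textbf{#1}\ }
\newcommand{\flowbox}[1]{\fbox{\parbox{2.9cm}{\centering\small #1}}}

\begin{document}

\title{Partial Exchangeability in Categorical Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a Markov category with conditionals and countable Kolmogorov powers, the representation theory of exchangeable arrays rests on a single conditional independence, the tail form of de Finetti's Theorem. This property implies the Aldous--Hoover--Kallenberg Theorem in every dimension, its hierarchical versions, and a uniqueness theorem for the representations. It is equivalent to each of Ryll-Nardzewski's Theorem, Kallenberg's Theorem on spreadable arrays, and the Crane--Towsner Theorem on relatively exchangeable structures. In particular, all of these follow from the axioms under which Fritz, Gonda and Perrone proved de Finetti's Theorem.

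The method also determines when symmetry excludes quantum entanglement. For an arbitrary group permuting countably many qubits, all invariant states are mixtures of product states if and only if no two distinct sites have finite orbits under each other's stabilizers. A quantum Aldous--Hoover--Kallenberg Theorem follows.
\end{abstract}

\maketitle

\section{Introduction}

A family of random variables is \emph{partially exchangeable} if its law is invariant under those permutations of the index set that preserve some given structure. The main theorems of the subject say that such a family can be generated in layers, with one latent variable for each finite piece of the structure. In this paper, we prove these theorems in the language of Markov categories and identify the exact axiom that they require. We also use the argument to obtain concrete results which, to our knowledge, are new.

\smalltitle{Context of partial exchangeability.}
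Consider a random graph on $\N$ whose law does not depend on the labelling of the vertices. Its edges need not form an exchangeable sequence, since two edges with a common endpoint may be correlated differently from two disjoint ones. Nevertheless, the graph can always be sampled in three rounds. One draws a global parameter, then a feature for each vertex, and finally each edge given the parameter and the features of its endpoints. Within a round, the draws are conditionally independent. The same phenomenon occurs for higher-dimensional arrays, for nested data, and for data attached to an ordered set or to a fixed graph. In each case, a symmetry assumption forces the form of a hierarchical Bayesian model.

\smalltitle{Existing proofs and variants.}
The representation of exchangeable arrays is due to Aldous \cite{aldous} and Hoover \cite{hoover}, and was developed further by Kallenberg \cite{kallenbergbook}. Ryll-Nardzewski \cite{ryll} showed that a sequence is exchangeable as soon as it is \emph{spreadable}, meaning that all its subsequences have the same law. Kallenberg \cite{kallenberg92} found the representation of spreadable arrays; see \cite{dtv} for a finitary version. Hierarchical symmetries are treated in \cite{ap,jlsy,ct2}, and symmetries relative to a relational structure by Crane and Towsner \cite{ct1} and Ackerman \cite{ackerman}. Conditions on a permutation group under which all invariant processes are mixtures of iid ones are studied in \cite{jt,tsankov,bjj}.

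On the categorical side, Fritz, Gonda and Perrone \cite{fgp} derived de Finetti's Theorem from conditionals, countable Kolmogorov powers and a.s.-compatible representability. They named partial exchangeability, up to the results of Crane and Towsner, as the next target, and expressed the hope that synthetic reasoning would eventually lead to new theorems. The furthest progress on arrays that we know of is due to Chen, Fritz, Gonda, Klingler and Lorenzin \cite{cfgkl}. They treat separately exchangeable arrays of dimension two, using a Cauchy--Schwarz axiom in place of representability, and leave joint exchangeability, higher dimensions and hierarchies open. A third set of axioms for de Finetti's Theorem appears in \cite{empirical}. The quantum de Finetti Theorem for sequences \cite{stormer,hm} has been given a categorical formulation in \cite{fl}.

\smalltitle{Our version of the representation theorems.}
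Say that a Markov category has the \emph{tail property} if in every exchangeable sequence, the first two terms are conditionally independent given all the others. Our main result, Theorem~\ref{thm:main}, concerns Markov categories with conditionals and countable Kolmogorov powers. It says that the tail property is equivalent to each of the following:
\begin{itemize}
\item Ryll-Nardzewski's Theorem;
\item the representation theorem for spreadable arrays;
\item the representation theorem for arrays of any dimension, over any hierarchy, that are exchangeable relative to a structure with higher amalgamation;
\item a de Finetti Theorem for all oligomorphic permutation groups.
\end{itemize}
The third item contains joint, separate and hierarchical exchangeability. Theorem~\ref{thm:unique} describes how two representations of the same array are related. The tail property holds under the axioms of \cite{fgp} and under those of \cite{cfgkl}, and it does not follow from conditionals and Kolmogorov powers alone.

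For standard Borel spaces, the last item holds for \emph{every} permutation group. From this we deduce Theorem~\ref{thm:quantum}, which identifies, for any group acting on the sites of a countable quantum system, precisely which sites can be entangled in an invariant state. As a special case, every exchangeable state of quantum systems placed on the edges of the infinite complete graph has the form
\[
\omega = \E \bigotimes_{i<j} f(\xi_\emptyset,\xi_i,\xi_j),
\]
where the $\xi$'s are independent uniform variables and $f$ takes values in the states of a single system.

\smalltitle{Synthetic probability theory.}
The classical proofs use three tools that a general Markov category lacks: the geometry of $L^2$, the coding of kernels by uniform variables, and, in the relative case, a random exchangeable copy of the reference structure. Our axioms do not even provide a coin.

We replace the first tool by Lemma~\ref{lem:invariance}, a synthetic counterpart of the contraction lemma \cite[Lemma~1.3]{kallenbergbook}. Its proof lets an infinite sequence of conditionally independent copies stand in for a conditional distribution. This idea comes from stability theory, where a Morley sequence stands in for a canonical base. The link with Ryll-Nardzewski's Theorem is likewise modelled on Shelah's characterization of stability by indiscernible sequences \cite{shelah}; compare \cite{chernikov}. The other two tools are replaced by a gluing construction for Bayesian networks, whose uniqueness makes the result symmetric. Our latent variables are entries of the array involving an infinite supply of spare indices, as in the proofs of Aldous and Austin \cite{aldous,austin}.

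\smalltitle{Outlook.}
Two topics mentioned in \cite{fgp} are not fully covered here. One is the theorem of Diaconis and Freedman on Markov chains \cite{df}, where the permitted permutations depend on the observed values. The other is the setting of \cite{ct2}, of which we treat the equivalence relations that come from hierarchies. We also do not know whether the tail property follows from the mere existence of a conditionally iid representation for every exchangeable sequence.

\section{Measure-Theoretic Version of the Representation Theorems}
\label{sec:classical}

We first set up a common language for the symmetries in question. Fix a finite poset $\Sigma$ of \emph{sorts}. In any poset, $\dn u$ denotes the set of elements $\le u$. Countable sets may be finite, and $\N=\{0,1,2,\dots\}$.

\begin{definition}[hierarchy]
A \emph{hierarchy} is a countable poset $N$ with a map $N\to\Sigma$ that restricts to an order isomorphism $\dn u\to\dn\sigma$ for every $u\in N$ of sort $\sigma$. A \emph{subhierarchy} is a downward closed subset. An \emph{embedding} is a sort-preserving order isomorphism onto a subhierarchy.
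\end{definition}

Between hierarchies, the symbol $\subseteq$ always denotes a subhierarchy. A \emph{$\sigma$-stem} is a subhierarchy mapped bijectively onto $\{\tau:\tau<\sigma\}$. Its \emph{children} are the elements $u$ of sort $\sigma$ for which $\dn u\setminus\{u\}$ is that stem. The basic example of a hierarchy is
\[
M=\bigsqcup_{\sigma\in\Sigma}\N^{\dn\sigma},
\]
ordered by restriction of functions. Every stem in $M$ has infinitely many children. By back-and-forth, every finite hierarchy embeds in $M$, uniquely up to an automorphism of $M$.

With one sort, a hierarchy is just a set and $M=\N$. With two incomparable sorts, it consists of rows and columns. A chain of sorts gives the trees of \cite{ap}, and a general $\Sigma$ gives the symmetries of \cite{jlsy}.

\begin{definition}[species]
A \emph{species} $J$ is a functor from finite hierarchies and isomorphisms to countable sets. For a hierarchy $N$, put
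\[
J[N]=\bigsqcup_{S\subseteq N\text{ finite}}J(S).
\]
An index in $J(S)$ is said to have \emph{support} $S$. An embedding $N\to N'$ induces an injection $J[N]\to J[N']$.
\end{definition}

For example, with one sort let $J(S)$ be the set of surjections $\{1,\dots,d\}\to S$. Then $J[\N]=\N^d$ is the index set of a jointly exchangeable $d$-dimensional array.

\begin{definition}[pattern]
A \emph{pattern} $\K$ is a contravariant functor from finite hierarchies and embeddings to finite sets. We call $\kappa\in\K(S)$ a \emph{decoration} of $S$ and write $\kappa|_T$ for its restriction to $T\subseteq S$. A decoration of an infinite hierarchy is a compatible family of decorations of its finite subhierarchies.

The pattern has \emph{higher amalgamation} if for every finite $S$, every compatible family of decorations of the proper subhierarchies of $S$ extends to a decoration of $S$.
\end{definition}

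With one sort, higher amalgamation is the condition of \cite{ct1} that $n$-disjoint amalgamation holds for all $n$. Graphs, hypergraphs and tournaments satisfy it. For any $\Sigma$, so does the \emph{trivial pattern}, in which each $\K(S)$ is a singleton. The one-sorted pattern of linear orders does not, and we treat it separately.

Let $X$ be a nonempty standard Borel space. A \emph{$\K$-exchangeable array} of species $J$ assigns to each finite decorated hierarchy $(S,\kappa)$ a probability measure $p_{S,\kappa}$ on $X^{J[S]}$, compatibly with marginalization along decoration-preserving embeddings. If $\K$ consists of the finite substructures of one infinite structure, this is relative exchangeability in the sense of \cite{ct1}. For the trivial pattern we speak of \emph{exchangeable} arrays, and for linear orders of \emph{spreadable} arrays. The following statement combines the representation theorems of \cite{aldous,hoover,kallenberg92,ap,jlsy} with the local representation of \cite{ct1}.

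\begin{theorem}[representation of partially exchangeable arrays]
\label{thm:classical}
Let $\K$ have higher amalgamation or be the pattern of linear orders. For every $\K$-exchangeable array $p$, there are measurable maps
\[
F_S\colon\K(S)\times[0,1]^{\{T\,:\,T\subseteq S\}}\to X^{J(S)},
\]
natural in isomorphisms of finite hierarchies $S$, such that each $p_{N,\kappa}$ is the law of
\[
\bigl(F_S(\kappa|_S,(\xi_T)_{T\subseteq S})\bigr)_{S\subseteq N},
\]
where the $\xi_T$ are independent and uniform on $[0,1]$.
\end{theorem}

We recover this from the synthetic theorem in Section~\ref{sec:synthetic}.

\section{Markov Categories}
\label{sec:markov}

A \emph{Markov category} \cite{fritz} is a symmetric monoidal category $\cC$ whose unit $I$ is terminal and whose objects carry commutative comonoid structures $\cop_X\colon X\to X\otimes X$ compatible with the tensor product. A morphism is \emph{deterministic} if it commutes with copying, and a morphism out of $I$ is a \emph{state}. The main example is $\BorelStoch$, the category of standard Borel spaces and Markov kernels.

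\subsection{Conditionals and Infinite Products}

The category $\cC$ \emph{has conditionals} if every $f\colon A\to X\otimes Y$ can be recovered from its marginal $A\to X$ by feeding copies of the input and of the output into some morphism $X\otimes A\to Y$. It has \emph{countable Kolmogorov powers} \cite{fr} if for every object $X$, the finite tensor powers $X^F$ with $F\subseteq\N$ and their marginalization maps have a limit $X^\N$ which has deterministic projections and is preserved by tensoring with any object.

\begin{assumption}
\label{ass}
From now on, $\cC$ is a Markov category with conditionals and countable Kolmogorov powers.
\end{assumption}

Thus $X^J$ exists for every countable set $J$, and a state $p$ on $X^J$ is the same as a compatible family of finite marginals. We have $X^{J\sqcup K}\cong X^J\otimes X^K$ and $X^{K\times\N}\cong(X^K)^\N$. Every map $\phi\colon K\to J$ induces a deterministic reindexing morphism $X^\phi\colon X^J\to X^K$. The marginal of $p$ on $A\subseteq J$ is denoted by $p_A$.

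If a group $H$ acts on $J$, we write $\overline H$ for the set of maps $\iota\colon J\to J$ that agree on each finite subset with some element of $H$. These maps are injective. Comparing finite marginals, as in \cite[Lemma~5.1]{fgp}, shows that every $H$-invariant state satisfies
\begin{equation}
\label{eq:closure}
X^\iota\circ p=p\qquad\text{for all }\iota\in\overline H.
\end{equation}

\subsection{Conditional Independence}

All the variables that we need are groups of coordinates of a state on some $X^J$. We therefore refer to them by subsets of $J$, which may overlap.

\begin{definition}[conditional independence {\cite[Section~12]{fritz}}]
Let $p$ be a state on $X^J$ and let $A,B,C\subseteq J$. We write $\ci ABC$ if the reindexing of $p$ along $A\sqcup C\sqcup B\to J$ equals
\begin{equation}
\label{eq:ci}
(f\otimes\id\otimes g)\circ(\cop\otimes\id)\circ\cop\circ p_C
\end{equation}
for some $f\colon X^C\to X^A$ and $g\colon X^C\to X^B$.
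\end{definition}

Discarding $B$ shows that $f$ is a conditional of $A$ given $C$. Any other such conditional can be used instead, because \eqref{eq:ci} depends on $f$ only through $(f\otimes\id)\circ\cop\circ p_C$. The same applies to $g$. Hence $\ci ABC$ says that the joint state arises from the state of $C$ and $B$ by feeding a copy of $C$ into any conditional of $A$ given $C$.

\begin{lemma}[rules of conditional independence]
\label{lem:rules}
The following hold for every state on $X^J$.
\begin{enumerate}
\item The relation $\ci ABC$ is symmetric in $A$ and $B$, and holds if $B\subseteq C$.
\item \emph{Chain rule:} $\ci A{B\cup D}C$ if and only if $\ci ABC$ and $\ci AD{B\cup C}$.
\item \emph{Weakening:} if $\ci ABC$ and $C\subseteq C'\subseteq A\cup B\cup C$, then $\ci{A'}{B'}{C'}$ for all $A'\subseteq A\cup C'$ and $B'\subseteq B\cup C'$.
\item \emph{Finite character:} $\ci ABC$ holds if $\ci{A_0}{B_0}C$ for all finite $A_0\subseteq A$ and $B_0\subseteq B$.
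\end{enumerate}
\end{lemma}

\begin{proof}
For $B\subseteq C$, take $g$ to be the projection. Symmetry and the chain rule are the semigraphoid laws \cite[Lemma~12.5]{fritz}. Overlaps do not affect them, since repeating coordinates is a deterministic morphism with a deterministic left inverse. Weakening follows from (1) and (2). For (4), form \eqref{eq:ci} with arbitrary conditionals $f$ and $g$. Their marginals are conditionals of $A_0$ and $B_0$ given $C$, so this state has the required finite marginals.
\end{proof}

\begin{lemma}[adjoining variables]
\label{lem:adjoin}
Let $p$ be a state on $X^J$. For each $n$ in a countable set, let $C_n\subseteq J$, and let $q_n$ be a state on $X^{W_n\sqcup C_n}$ with marginal $p_{C_n}$. There is a unique state indexed by $J\sqcup\bigsqcup_nW_n$ which has marginals $p$ and $q_n$, and in which each $W_n$ is independent of its complement given $C_n$.
\end{lemma}

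\begin{proof}
For finitely many $n$, feed copies of the outputs $C_n$ of $p$ into conditionals of the $q_n$, in parallel. These states are compatible and define a state on the whole index set. It has the stated independences by finite character. Conversely, those independences force this form on the marginals, by adding one $W_n$ at a time.
\end{proof}

By uniqueness, every symmetry of the data in Lemma~\ref{lem:adjoin} preserves the resulting state. We use this repeatedly.

\subsection{Bayesian Networks}

Let $\Lambda$ be a countable poset in which every $\dn\lambda$ is finite. A \emph{grading} of $J$ is a map $J\to\Lambda$. We write $J_\lambda$, $J_{\le\lambda}$, $J_{<\lambda}$ and $J_{\not\ge\lambda}$ for the evident preimages.

\begin{definition}[network]
A state on $X^J$ is a \emph{network} for the grading if
\[
\ci{J_\lambda}{J_{\not\ge\lambda}}{J_{<\lambda}}\qquad\text{for all }\lambda\in\Lambda.
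\]
\end{definition}

Any family of morphisms $k_\lambda\colon X^{J_{<\lambda}}\to X^{J_\lambda}$ \emph{generates} a state on $X^J$, as follows. On a finite downward closed subset of $\Lambda$, apply the $k_\lambda$ along a linear extension, each to copies of the earlier outputs that it needs. The result does not depend on the linear extension, since adjacent incomparable steps commute by the interchange law. Discarding the last output undoes the last step, so these states are compatible.

The first two parts of the next lemma are standard for finite networks; compare \cite{fk,cfgkl}.

\begin{lemma}[networks]
\label{lem:network}
\leavevmode
\begin{enumerate}
\item Every generated state is a network. A network is generated by any choice of conditionals of $J_\lambda$ given $J_{<\lambda}$.
\item If $\Lambda$ is finite, a state is a network as soon as $\ci{J_\lambda}{J_{\prec\lambda}}{J_{<\lambda}}$ holds for all $\lambda$ and one linear extension $\prec$.
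\item \emph{Gluing:} suppose that for each $\lambda$ we have a network $p^\lambda$ on $X^{J_{\le\lambda}}$, such that $p^\lambda$ is a marginal of $p^\mu$ whenever $\lambda\le\mu$. Then there is a unique network on $X^J$ with these marginals.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\lambda$ and finitely many $\mu\not\ge\lambda$, the element $\lambda$ is maximal in the downward closed set that they all generate. So $k_\lambda$ can be applied last, and a generated state is a network by finite character. Conversely, the independences in (2) say that each step along $\prec$ is performed by any conditional of $J_\lambda$ given $J_{<\lambda}$. This proves (2), and applied to finite downward closed sets it completes (1).

For (3), let $k_\lambda$ be a conditional of $J_\lambda$ given $J_{<\lambda}$ in $p^\lambda$. It is also one in $p^\mu$ for every $\mu\ge\lambda$. By (1), the state generated by the $k_\lambda$ has marginals $p^\mu$, and every network with these marginals equals it.
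\end{proof}

\section{Partial Exchangeability for Markov Categories}
\label{sec:synthetic}

A state on $X^\N$ is \emph{exchangeable} if it is invariant under finite permutations of $\N$. By \eqref{eq:closure}, it is then invariant under all injections. It is \emph{spreadable} if it is invariant under all strictly increasing maps.

\begin{definition}[tail property]
The category $\cC$ has the \emph{tail property} if for every object $X$, every exchangeable state on $X^\N$ satisfies
\[
\ci{\{0\}}{\{1\}}{\{2,3,\dots\}}.
\]
\end{definition}

\begin{example}
\label{ex:tail}
Suppose that $\cC$ is a.s.-compatibly representable, so that all three axioms of \cite{fgp} hold. By \cite[Lemma~5.3]{fgp}, the conditional of the first term of an exchangeable state given the others is almost surely invariant under the shift. It can therefore be computed without the second term, which is the tail property. This applies in particular to $\BorelStoch$.

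Under the Cauchy--Schwarz axiom, almost sure permutation invariance of a morphism implies almost sure shift invariance \cite[Section~2.4]{cfgkl}. Applied to the same conditional, this again gives the tail property.
\end{example}

\begin{example}
\label{ex:failure}
Consider nonempty compact metric spaces, with total closed relations as morphisms and the cartesian product as tensor. This Markov category has countable Kolmogorov powers by compactness. To condition a relation $R\subseteq A\times X\times Y$, let $D$ be its projection to $A\times X$. Relate each point of $A\times X$ to its nearest points in $D$, and then apply $R$, regarded as a relation from $D$ to $Y$. So Assumption~\ref{ass} holds. However, the set of nondecreasing sequences in $\{0,1\}^\N$ is a spreadable state that is not exchangeable. By Theorem~\ref{thm:main}, the tail property fails.
\end{example}

We define $\K$-exchangeable arrays in $\cC$ as in Section~\ref{sec:classical}, with states $p_{S,\kappa}$ on $X^{J[S]}$ in place of measures. Such an array determines a state $p_{N,\kappa}$ for every countable decorated hierarchy as well. For the trivial pattern we omit $\kappa$. An exchangeable array is then the same as an $\Aut(M)$-invariant state on $X^{J[M]}$.

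\begin{definition}[representation]
An \emph{exchangeable network} is an exchangeable array $q$, of some species $L$, such that every $q_S$ is a network for the grading of $L[S]$ by supports.

A \emph{representation} of a $\K$-exchangeable array $p$ of species $J$ consists of an exchangeable network $q$ and maps $\phi_T\colon J(T)\times\K(T)\to L(T)$, natural in isomorphisms, such that
\[
p_{S,\kappa}=X^{\phi_\kappa}\circ q_S
\]
for all $(S,\kappa)$. Here $\phi_\kappa\colon J[S]\to L[S]$ sends $j\in J(T)$ to $\phi_T(j,\kappa|_T)$.
\end{definition}

By Lemma~\ref{lem:network}, this describes a sampling scheme. Each finite $S$ has a latent variable in $X^{L(S)}$, drawn by a morphism $k_S$ from the latent variables of its proper subhierarchies. The $k_S$ ignore the decoration, and they correspond under isomorphisms up to almost sure equality. An entry with support $S$ is read off from the latent variable of $S$, using only the decoration of $S$.

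The last item of the main theorem concerns general symmetry groups.

\begin{definition}[cluster]
Let a group $G$ act on a countable set $J$. Write $i\preceq j$ if the orbit of $i$ under the stabilizer $G_j$ is finite. The \emph{clusters} are the equivalence classes of this preorder: $i$ and $j$ lie in the same cluster if $i\preceq j\preceq i$.
\end{definition}

The relation is transitive because $j\preceq k$ means that $G_j\cap G_k$ has finite index in $G_k$. For the symmetric group acting on $d$-element subsets of $\N$, the clusters are singletons. On $\N^2$ they are the sets $\{(a,b),(b,a)\}$. For $\mathbb Z$ acting on itself there is just one cluster. Recall that an action is \emph{oligomorphic} if it has finitely many orbits on each $J^n$.

\begin{theorem}[synthetic representation theorem]
\label{thm:main}
For a Markov category $\cC$ with conditionals and countable Kolmogorov powers, the following are equivalent. Each statement is understood for all objects $X$.
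\begin{enumerate}
\item[(i)] $\cC$ has the tail property.
\item[(ii)] Every spreadable state on $X^\N$ is exchangeable.
\item[(iii)] Every spreadable array has a representation.
\item[(iv)] For every finite poset of sorts and every pattern $\K$ with higher amalgamation, every $\K$-exchangeable array has a representation.
\item[(v)] For every oligomorphic action on a countable set $J$, every invariant state on $X^J$ and every finite $F\subseteq J$, the intersections of $F$ with the clusters are mutually independent given $J\setminus F$.
\end{enumerate}
In $\BorelStoch$, statement \textup{(v)} holds for all group actions on countable sets.
\end{theorem}

Mutual independence means that each of these intersections is produced from its own copy of the outputs $J\setminus F$.

The trivial pattern in (iv) gives the Aldous--Hoover--Kallenberg Theorem and its hierarchical versions. For instance, take two incomparable sorts, and let $J(S)$ be a point when $S$ consists of one row and one column, and empty otherwise. Such an $S$ has four subhierarchies, none with a nontrivial automorphism. The representation therefore reduces to four morphisms, and we obtain the Aldous--Hoover representation of \cite{cfgkl}.

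Representations are not unique, but any two can be coupled layer by layer. This is a synthetic counterpart of Hoover's equivalence criterion \cite{hoover,kallenbergbook}. For a species $L$, we write $L_{\subsetneq S}$ and $L_{\not\supseteq S}$ for the sets of indices in $L[M]$ whose supports satisfy the indicated condition.

\begin{theorem}[coupling of representations]
\label{thm:unique}
Assume the tail property. Let $q^1$ and $q^2$ be exchangeable networks, of species $L^1$ and $L^2$, with the same marginal on a common subspecies $J$. Then they are marginals of one exchangeable network, of a species $L\supseteq L^1\sqcup_JL^2$, in which
\[
\ci{L^i(S)}{L_{\not\supseteq S}}{L^i_{\subsetneq S}}
\]
for $i=1,2$ and all finite $S\subseteq M$.
\end{theorem}

Thus the morphisms generating the larger network are almost surely couplings of those generating $q^1$ and $q^2$, and the two schemes produce the same entries on $J$.

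\begin{remark}
Assumption~\ref{ass} passes to the parametric category $\cC_A$, whose states are the morphisms of $\cC$ out of $A$ \cite[Section~5]{fgp}. So do a.s.-compatible representability and the Cauchy--Schwarz axiom \cite{fgp,cfgkl}. Under either of them, both theorems therefore apply to arrays depending on a parameter, which is passed to every $k_S$.
\end{remark}

We now deduce Theorem~\ref{thm:classical}. Take a representation in $\BorelStoch$. For one hierarchy $S_0$ in each isomorphism class, write $k_{S_0}$ as a measurable function of its input and a uniform variable. To use this function at $S$ with the variable $\xi_S$, we need an isomorphism $S\to S_0$. If $S$ has a greatest element, there is only one. Otherwise, order the elements $u\in S$ by the numbers $\xi_{\dn u}$, and use an isomorphism fixed in advance for each isomorphism class of linearly ordered hierarchies.

This choice involves only the $\xi_T$ with $T\subsetneq S$. By exchangeability, the finitely many choices all give conditionals of $L(S)$ given $L_{\subsetneq S}$, and these agree almost surely. Induction along a linear extension shows that the resulting variables have law $q$. Composing with $\phi_S$ gives $F_S$. On the null set where two arguments coincide, set all coordinates of $F_S$ equal to a fixed point of $X$. Then $F_S$ is natural in isomorphisms, as required.

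\smalltitle{Quantum systems.}
Let $\cA$ be a separable unital C*-algebra, and let $\cA^{\otimes J}$ be the minimal tensor product of copies of $\cA$ indexed by a countable set $J$. State spaces carry the weak* topology. A state $\rho$ is a \emph{product over the clusters} if $\rho(a_1\otimes\dots\otimes a_m)=\rho(a_1)\cdots\rho(a_m)$ whenever the $a_k$ are supported on finite subsets of distinct clusters.

\begin{theorem}[quantum de Finetti Theorem for arbitrary groups]
\label{thm:quantum}
Let $G$ be any group acting on $J$.
\begin{enumerate}
\item Every $G$-invariant state on $\cA^{\otimes J}$ is the barycentre of a $G$-invariant probability measure on the states that are products over the clusters.
\item If $i\ne j$ lie in the same cluster, then some $G$-invariant state on $M_2(\mathbb C)^{\otimes J}$ has an entangled marginal on $\{i,j\}$.
\end{enumerate}
In particular, all $G$-invariant states of qubits are mixtures of product states if and only if all clusters are singletons.
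\end{theorem}

\begin{corollary}[quantum Aldous--Hoover--Kallenberg Theorem]
\label{cor:quantum}
Let $J$ be the set of $d$-element subsets of $\N$. A state $\omega$ on $\cA^{\otimes J}$ is invariant under all strictly increasing maps $\N\to\N$ if and only if
\[
\omega=\E\bigotimes_{e\in J}f\bigl((\xi_T)_{T\subsetneq e}\bigr)
\]
for a measurable map $f$ from $[0,1]^{2^d-1}$ to the states of $\cA$. Here the $\xi_T$ are independent and uniform, and $e$ is identified with $\{1,\dots,d\}$ in increasing order. The state is invariant under all permutations of $\N$ if and only if $f$ can be chosen invariant under permutations of $\{1,\dots,d\}$.
\end{corollary}

For $d=1$ and permutation invariance, this is the representation of St\o rmer and Hudson--Moody \cite{stormer,hm}.

\section{Synthetic Proof of the Representation Theorems}
\label{sec:proof}

\begin{figure}
\[
\begin{tikzcd}[ampersand replacement=\&,row sep=1.4pc,column sep=8pt,every arrow/.append style={Rightarrow}]
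\& \flowbox{Lemma~\ref{lem:invariance}\\ (Invariance)} \& \\
\flowbox{Lemma~\ref{lem:ordered}\\ (Ordered reservoirs)} \& \flowbox{Lemma~\ref{lem:reservoir}\\ (Reservoirs)} \& \flowbox{Lemma~\ref{lem:separation}\\ (Separation)} \\
\flowbox{Proposition~\ref{prop:extension}\\ (Extension)} \& \flowbox{Proposition~\ref{prop:exchangeable}\\ (Trivial pattern)} \& \flowbox{Theorem~\ref{thm:main}(v)} \\
\& \flowbox{Theorem~\ref{thm:main}\\ (iii) and (iv)} \& \flowbox{Theorem~\ref{thm:quantum}\\ (Quantum systems)}
\arrow[from=1-2,to=2-1]
\arrow[from=1-2,to=2-2]
\arrow[from=1-2,to=2-3]
\arrow[from=2-1,to=3-1]
\arrow[from=2-2,to=3-1]
\arrow[from=2-2,to=3-2]
\arrow[from=2-3,to=3-3]
\arrow[from=3-1,to=4-2]
\arrow[from=3-2,to=4-2]
\arrow[from=3-3,to=4-3]
\end{tikzcd}
\]
\caption{How the consequences of the tail property are derived.}
\label{fig:flow}
\end{figure}

Figure~\ref{fig:flow} shows how the argument is organized. We assume the tail property until the proof of Theorem~\ref{thm:main} at the end of the section. It enters only through the following lemma.

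\begin{lemma}[invariance]
\label{lem:invariance}
Let $p$ be a state on $X^J$ that is invariant under a group $H$ acting on $J$. Suppose that $H$ fixes $W\subseteq J$ pointwise and preserves $D\subseteq J$. Then
\[
\ci WD{\iota D}\qquad\text{for every }\iota\in\overline H.
\]
\end{lemma}

In $\BorelStoch$, this says that an invariant quantity is predicted as well by a suitable copy of the process inside itself as by the whole process.

\begin{proof}
Since $W\cap D\subseteq\iota D$, we may remove $W\cap D$ from $W$, marginalize, and assume $J=W\sqcup D$. Use Lemma~\ref{lem:adjoin} to adjoin to $p_D$ copies $W_0,W_1,\dots$ of $W$, independent given $D$, each having joint state $p$ with $D$. We identify $W$ with $W_0$. The extended state is invariant under permutations of the copies, and separately under $H$ acting on $D$. It satisfies $\ci{W_0}{W_{>0}}D$, so \eqref{eq:closure} gives
\begin{equation}
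\label{eq:copies}
\ci{W_0}{W_{>0}}{\iota D}\qquad\text{for every }\iota\in\overline H.
\end{equation}

Consider first the case in which $D$ is a sequence of copies $D_0,D_1,\dots$ of one set, and $H$ is the symmetric group permuting them. The sequence $(W_n\sqcup D_n)_n$ is then exchangeable. The tail property for the object $X^{W\sqcup D_0}$ yields
\[
\ci{W_0}{D_1}{W_{\ge2}\cup D_{\ge2}}.
\]
Taking $\iota$ in \eqref{eq:copies} to be the shift by two gives $\ci{W_0}{W_{\ge2}}{D_{\ge2}}$. By the chain rule, $\ci{W_0}{D_1}{D_{\ge2}}$. Undoing one shift by \eqref{eq:closure}, we obtain
\begin{equation}
\label{eq:sequence}
\ci W{D_0}{D_{>0}}.
\end{equation}

Now return to the general case. We apply \eqref{eq:sequence} with the roles reversed, so that $D$ is the fixed set and $(W_n)_n$ is the sequence. This gives $\ci{W_0}D{W_{>0}}$, and hence $\ci{W_0}D{W_{>0}\cup\iota D}$ by weakening. Together with \eqref{eq:copies}, the chain rule yields $\ci{W_0}D{\iota D}$.
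\end{proof}

\smalltitle{Reservoirs.}
Call a decorated hierarchy $(N,\kappa)$ \emph{generic} if for every finite $U\subseteq N$, every finite decorated hierarchy extending $(U,\kappa|_U)$ embeds in $(N,\kappa)$ over $U$. By back-and-forth, any isomorphism between finite decorated subhierarchies of two generic ones extends to an isomorphism. For the trivial pattern, $N$ is generic if every stem has infinitely many children.

Given $T\subseteq S\subseteq N$ with $S$ finite, put
\[
N_T=\{u\in N:\dn u\cap S\subseteq T\}.
\]
This is the largest subhierarchy of $N$ that meets $S$ in $T$. In particular, $N_S=N$.

\begin{lemma}[reservoirs]
\label{lem:reservoir}
Let $p$ be a $\K$-exchangeable array of species $J$, let $(N,\kappa)$ be a decorated hierarchy, and let $S\subseteq N$ be finite. Suppose that $(N_T,\kappa|_{N_T})$ is generic for every $T\subseteq S$. Then $p_{N,\kappa}$ is a network for the grading that sends an index with support $U$ to $U\cap S$.
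\end{lemma}

For an exchangeable random graph, $N\setminus S$ is an infinite set of spare vertices. The global parameter is the graph on the spare vertices, and the feature of $s\in S$ is the list of edges from $s$ to them.

\begin{proof}
Fix $T\subseteq S$ and a finite set $W$ of indices of grade $T$. Choose a finite $F\subseteq N_T$ containing $T$ and their supports. Let $H$ be the group of automorphisms of $(N,\kappa)$ that fix $F$ pointwise. It preserves $p_{N,\kappa}$, fixes $W$ pointwise, and preserves the set $D$ of indices whose support does not contain $T$.

By genericity, there is an isomorphism of decorated hierarchies $\iota\colon N\to N_T$ fixing $F$. Its restriction to any finite subhierarchy containing $F$ extends to an automorphism of $(N,\kappa)$, so $\iota\in\overline H$. The set $\iota D$ consists of the indices whose support lies in $N_T$ and does not contain $T$. These are exactly the indices of grade strictly below $T$. Lemma~\ref{lem:invariance} and finite character give the claim.
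\end{proof}

\begin{proposition}[the trivial pattern]
\label{prop:exchangeable}
Every exchangeable array of species $J$ is the marginal of an exchangeable network of some species $L\supseteq J$.
\end{proposition}

\begin{proof}
Let $p$ be the array. For a finite hierarchy $S$, build $\widehat S\supseteq S$ by going through the sorts along a linear extension of $\Sigma$. At sort $\sigma$, give every $\sigma$-stem $\beta$ constructed so far new children $(\sigma,\beta,n)$ for $n\in\N$. Then $\widehat S$ is generic and depends functorially on $S$. Induction on the sort shows that $\widehat T=(\widehat S)_T$ for $T\subseteq S$.

Let $L(S)$ be the set of indices in $J[\widehat S]$ whose support contains $S$. Then $J(S)\subseteq L(S)$ and $L[S]=J[\widehat S]$, where an index with support $U\subseteq\widehat S$ belongs to $L(U\cap S)$. The states $q_S=p_{\widehat S}$ form an exchangeable array of species $L$ with marginal $p$. They are networks by Lemma~\ref{lem:reservoir}.
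\end{proof}

Linear orders need a different reservoir. For a finite linearly ordered set $S$, let
\[
S^+=(\{-\infty\}\sqcup S)\times\Q_{\ge0},
\]
ordered lexicographically. We identify $s\in S$ with $(s,0)$ and write $Q_s=\{s\}\times\Q_{\ge0}$. The \emph{trace} of a finite $U\subseteq S^+$ is the set of $s\in S$ such that $U$ meets $Q_s$.

\begin{lemma}[ordered reservoirs]
\label{lem:ordered}
For a spreadable array of species $J$, the state on $X^{J[S^+]}$ is a network for the grading by the trace of the support.
\end{lemma}

\begin{proof}
Write $Y_T=J[T^+]$ for the set of indices of grade at most $T$. In subscripts, we abbreviate unions by juxtaposition. Let $t\in S$, let $B$ be a set of elements below $t$, and let $V$ be the set of all elements above $t$. We first show that for any nonempty family $\mathcal F$ of subsets of $V$,
\begin{equation}
\label{eq:absorb}
\ci{Y_{BV}}{\bigcup_{R\in\mathcal F}Y_{BtR}}{\bigcup_{R\in\mathcal F}Y_{BR}}.
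\end{equation}
Work inside $(BtV)^+$, and let $b=\max(B\cup\{-\infty\})$, so that $Q_b\cup Q_t$ is an interval. Given a finite $W\subseteq Y_{BV}$, choose $c\in Q_b$ above all points of $Q_b$ that occur in the supports of $W$. Both
\[
O=\{u\in Q_b\cup Q_t:u>c\}\qquad\text{and}\qquad O\cap Q_b
\]
are countable dense orders without endpoints. Let $H=\Aut(O,<)$ and let $\iota\colon O\to O\cap Q_b$ be an order isomorphism, all extended by the identity outside $O$. Then $H$ fixes $W$ pointwise and preserves each $Y_{BtR}$. Moreover, $\iota\in\overline H$ maps $Y_{BtR}$ onto $Y_{BR}$. So \eqref{eq:absorb} follows from Lemma~\ref{lem:invariance} and finite character.

Order the subsets of $S$ by putting $R'\prec R$ if the least element of their symmetric difference lies in $R$. This is a linear extension of inclusion. We claim that for every final segment $V$ of $S$, every $B\subseteq S\setminus V$ and every $R\subseteq V$,
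\begin{equation}
\label{eq:lex}
\ci{Y_{BR}}{\bigcup_{R'\subseteq V,\ R'\prec R}Y_{BR'}}{\bigcup_{R'\subsetneq R}Y_{BR'}}.
\end{equation}
The case $V=S$ proves the lemma, by Lemma~\ref{lem:network}(2).

The claim is trivial for $V=\emptyset$. Assume it for $V$, and consider the next final segment $\{t\}\cup V$. Its subsets without $t$ come first, and for them the claim is the induction hypothesis. For a subset $\{t\}\cup R$ with $R\subseteq V$, put
\[
A=Y_{BtR},\qquad E=\bigcup_{R'\subseteq V,\ R'\prec R}Y_{BtR'},\qquad E_0=\bigcup_{R'\subsetneq R}Y_{BtR'}.
\]
We must show $\ci A{E\cup Y_{BV}}{E_0\cup Y_{BR}}$. The induction hypothesis for $B\cup\{t\}$ gives $\ci AE{E_0}$. Since $Y_{BR}\subseteq A$, weakening gives
\[
\ci AE{E_0\cup Y_{BR}}.
\]
Next, apply \eqref{eq:absorb} to the family consisting of $R$ and its $\prec$-predecessors. Its middle term is $A\cup E$, and its conditioning set is contained in $E\cup Y_{BR}$. Weakening gives
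\[
\ci A{Y_{BV}}{E\cup Y_{BR}}.
\]
Since $E_0\subseteq E$, the chain rule completes the induction.
\end{proof}

\smalltitle{Removing the decoration.}
The next step produces the entries for all decorations simultaneously, in an exchangeable way. For linear orders in $\BorelStoch$, this is Kallenberg's extension theorem, which he obtained by comparing functional representations \cite{kallenberg92}.

\begin{proposition}[extension]
\label{prop:extension}
Let $\K$ have higher amalgamation or be the pattern of linear orders, and let $p$ be a $\K$-exchangeable array of species $J$. There is an exchangeable array $\widetilde p$ of species $\widetilde J(T)=J(T)\times\K(T)$ such that each $p_{S,\kappa}$ is the marginal of $\widetilde p_S$ on the indices $(j,\kappa|_T)$ with $T\subseteq S$ and $j\in J(T)$.
\end{proposition}

\begin{proof}
For a finite hierarchy $S$, let $\Lambda_S$ be the poset of pairs $(T,\kappa)$ with $T\subseteq S$ and $\kappa\in\K(T)$, ordered by restriction. The elements below $(T,\kappa)$ correspond to the subhierarchies of $T$. In both cases we glue networks over $\Lambda_S$.

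\emph{Linear orders.} The underlying set of $S^+$ and the trace do not depend on an ordering of $S$. Let $\Omega_S$ consist of the pairs $(j,\kappa)$, where $j\in J[S^+]$ and $\kappa$ is a linear order on the trace $T$ of its support. Grade this pair by $(T,\kappa)$. The indices of grade at most $(T,\kappa)$ form a copy of $J[T^+]$. On them we put the state that $p$ assigns to $T^+$, ordered using $\kappa$.

These states are compatible, and they are networks by Lemma~\ref{lem:ordered}. By Lemma~\ref{lem:network}(3), they glue to a unique network on $X^{\Omega_S}$. Uniqueness makes these networks compatible with all injections between finite sets. Their marginals on $\widetilde J[S]\subseteq\Omega_S$ form the required array.

\emph{Higher amalgamation.} We need a reservoir that is decorated for all decorations of $S$ at once. For $N\supseteq S$, consider the pairs $(U,\kappa)$ with $U\subseteq N$ finite and $\kappa\in\K(U\cap S)$, ordered by restriction. A \emph{rule} on $(N,S)$ assigns to each pair a decoration $r(U,\kappa)\in\K(U)$, compatibly with restriction, such that $r(U,\kappa)=\kappa$ whenever $U\subseteq S$.

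When $N$ is finite, a rule defined on a downward closed set of pairs extends to all pairs. Indeed, take a minimal missing pair $(U,\kappa)$. If $U\subseteq S$, assign $\kappa$. Otherwise, the values $r(U',\kappa|_{U'\cap S})$ for $U'\subsetneq U$ are compatible, and higher amalgamation supplies a value. We refer to this as \emph{filling}.

Call a rule on $(N,S)$ \emph{rich} if the following holds for every finite $U\subseteq N$ and every finite hierarchy $U'\supseteq U$. Each rule on $(U',U\cap S)$ that extends the given one on $U$ is induced by an embedding $U'\to N$ over $U$ whose image meets $S$ in $U\cap S$. We need four facts.
\begin{enumerate}
\item[(a)] \emph{Rich rules exist.} Build $N$ as an increasing union of finite hierarchies $V$ with rules, starting from $S$. To meet a requirement $U\subseteq U'$ with $U\subseteq V$, form the union $V\sqcup_UU'$ and fill the two given rules. Since $\K$ has finite values, there are countably many requirements up to isomorphism at each stage, so all of them can be met.

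\item[(b)] \emph{Any two rich rules over $S$ are isomorphic over $S$.} This follows by back-and-forth, starting from the identity of $S$.

\item[(c)] \emph{A rich rule on $(N,S)$ restricts to a rich rule on $(N_T,T)$.} If $U\subseteq N_T$, then the image of $U'$ meets $S$ inside $T$, so it lies in $N_T$.

\item[(d)] \emph{For a rich rule and $\kappa\in\K(T)$, the decoration $r(\kappa)$ of $N_T$ given by $U\mapsto r(U,\kappa|_{U\cap S})$ is generic.} Let $U\subseteq N_T$ be finite, and let $(U',\kappa')$ be a finite extension of $(U,r(\kappa)|_U)$. On $(U\cup T)\sqcup_UU'$, with base $T$, prescribe the given rule on $U\cup T$ and the values $(V,\kappa|_{V\cap T})\mapsto\kappa'|_V$ for $V\subseteq U'$. These prescriptions agree where both apply, and their domain is downward closed. Fill, and apply richness over $U\cup T$. This embeds $(U',\kappa')$ in $(N_T,r(\kappa))$ over $U$.
\end{enumerate}

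Choose a rich rule on some $(N,S)$. Let $\Omega$ consist of the pairs $(j,\kappa)$ with $j\in J(U)$, $U\subseteq N$ finite and $\kappa\in\K(U\cap S)$, graded by $(U\cap S,\kappa)\in\Lambda_S$. The indices of grade at most $(T,\kappa)$ form a copy of $J[N_T]$. On them we put the state $p_{N_T,r(\kappa)}$. These states are compatible because $r$ is a rule. They are networks by (d) and Lemma~\ref{lem:reservoir}.

Glue them, and let $\widetilde p_S$ be the marginal on the indices with $U\subseteq S$, which form $\widetilde J[S]$. It has the required marginals because $r(\kappa)|_S=\kappa$ for $\kappa\in\K(S)$. By (b) and the uniqueness of gluing, $\widetilde p_S$ does not depend on the rich rule. It is therefore compatible with isomorphisms. By (c) and the same uniqueness, its marginal on $\widetilde J[T]$ is $\widetilde p_T$. Hence $\widetilde p$ is exchangeable.
\end{proof}

The coupling theorem is another application of Lemma~\ref{lem:invariance}.

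\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:adjoin}, there is a unique joint state of $q^1_M$ and $q^2_M$ that makes them independent given $J[M]$. It is $\Aut(M)$-invariant, so Proposition~\ref{prop:exchangeable} extends it to an exchangeable network of some species $L$. Since $q^i$ is a network, the chain rule and finite character reduce the claim to
\begin{equation}
\label{eq:sated}
\ci{L^i(S)}Z{L^i_{\not\supseteq S}}\qquad\text{for finite }Z\subseteq L_{\not\supseteq S}.
\end{equation}

Let $s_1,\dots,s_d$ be the maximal elements of $S$. Choose disjoint infinite sets $R_a\ni s_a$ of elements with the same sort and stem as $s_a$, such that $R_a\setminus\{s_a\}$ avoids $S$ and the supports of $Z$. Let $W_a$ be the set of indices in $L[M]$ whose support avoids $R_a$. A support that does not contain $S$ omits some $s_a$, so $Z\subseteq W_1\cup\dots\cup W_d$.

Let $\sigma$ be the sort of $s_a$. An injection $R_a\to R_a$ acts on $M$ by changing the $\sigma$-coordinate of those functions that extend a member of $R_a$. Let $H$ be the symmetric group of $R_a$, acting in this way. It fixes $W_a$ pointwise. For $b\ne a$, no element of $R_b$ lies above an element of $R_a$, so $H$ fixes $R_b$ and preserves $W_b$. Thus it preserves $D=L^i[M]\cup W_{<a}$.

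An injection $R_a\to R_a\setminus\{s_a\}$ gives $\iota\in\overline H$ with $\iota D\subseteq L^i_{\not\supseteq S}\cup W_{<a}\subseteq D$. By Lemma~\ref{lem:invariance} and weakening,
\[
\ci{L^i(S)}{W_a}{L^i_{\not\supseteq S}\cup W_{<a}}.
\]
Applying the chain rule for $a=1,\dots,d$ proves \eqref{eq:sated}.
\end{proof}

\smalltitle{General symmetry groups.}
We use Neumann's separation lemma \cite{neumann} in the following form: if $D_0$ and $E$ are finite subsets of an $H$-set and every point of $E$ has an infinite orbit, then $hD_0\cap E=\emptyset$ for some $h\in H$. It is a familiar tool in the study of invariant processes; see for example \cite{bjj}.

\begin{lemma}[separation]
\label{lem:separation}
In the setting of Lemma~\ref{lem:invariance}, let $E\subseteq D$ be a finite set of points with infinite orbits. If $H$ acts oligomorphically, or if $\cC=\BorelStoch$, then
\[
\ci WE{D\setminus E}.
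\]
\end{lemma}

\begin{proof}
Suppose that $H$ is oligomorphic, and enumerate $J$ as $j_1,j_2,\dots$. For each $n$, consider the tuples $(hj_1,\dots,hj_n)$ with $h\in H$ that avoid $E$. They exist by Neumann's lemma, and they fall into finitely many orbits under the pointwise stabilizer of $E$. K\"onig's lemma gives a sequence of such orbits that is compatible with truncation. Choosing representatives that successively extend each other, we obtain $\iota\in\overline H$ whose image avoids $E$. Then $\iota D\subseteq D\setminus E$, and we conclude by Lemma~\ref{lem:invariance} and weakening.

In $\BorelStoch$, let $x$ have law $p$, and let $f$ be bounded and measurable. The function $\psi(x_D)=\E[f(x_W)\mid x_D]$ is invariant under $H$ as an element of $L^1(p_D)$. Given $\varepsilon>0$, it lies within $\varepsilon$ of a function of finitely many coordinates $D_0\subseteq D$. Moving $D_0$ off $E$ by Neumann's lemma shows that it lies within $\varepsilon$ of a function of $x_{D\setminus E}$. Since $\varepsilon$ is arbitrary, $\psi$ is almost surely a function of $x_{D\setminus E}$, as claimed.
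\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i) implies (iii) and (iv).} Apply Proposition~\ref{prop:extension}, and then apply Proposition~\ref{prop:exchangeable} to $\widetilde p$. The maps $\phi_T$ are the inclusions $\widetilde J(T)\subseteq L(T)$.

\emph{(i) implies (v).} Let $G$ be the group, and put $C=J\setminus F$. List the nonempty intersections of $F$ with the clusters as $F_1,\dots,F_m$, along a linear extension of $\preceq$. The pointwise stabilizer $H$ of $F_a$ has finite index in $G_j$ for $j\in F_a$. Hence all points of $F_{>a}$ have infinite $H$-orbits. Also, $H$ is oligomorphic if $G$ is. Lemma~\ref{lem:separation} with $W=F_a$, $D=J\setminus F_a$ and $E=F_{>a}$ gives
\[
\ci{F_a}{F_{>a}}{C\cup F_{<a}}.
\]
By the chain rule and induction on $a$, we get $\ci{F_{\le a}}{F_{>a}}C$ for all $a$, which is mutual independence. In $\BorelStoch$, this argument applies to every $G$.

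\emph{(v) implies (i).} Take the symmetric group of $\N$ and $F=\{0,1\}$.

\emph{(iii) implies (ii).} A spreadable state on $X^\N$ is a spreadable array whose supports are singletons. A singleton has only one linear order, so in a representation $\phi_\kappa$ does not depend on $\kappa$. Then neither does $p_{S,\kappa}$, which is exchangeability.

\emph{Each of (ii) and (iv) implies (i).} Let $(N,\to)$ be $(\Q,<)$ in the first case and the generic tournament in the second. For every $s\in N$, the set $N^-_s=\{u:u\to s\}$ is infinite, and some $t$ satisfies $s\to t$.

Let $p$ be an exchangeable state on $X^\N$. It determines a state $p_A$ on $X^A$ for every countable set $A$. Starting from $p_N$, use Lemma~\ref{lem:adjoin} to adjoin for each $s\in N$ one new index $s^*$ over $N^-_s$, with joint state $p_{\{s^*\}\sqcup N^-_s}$. The result is a state $q$ on $(X\otimes X)^N$ that is invariant under $\Aut(N,\to)$. By homogeneity of $N$, it defines an array that is exchangeable relative to linear orders or to tournaments, and whose supports are singletons.

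We claim that $q$ is invariant under all permutations of $N$. In the first case, this is (ii) for the object $X\otimes X$. In the second case, it follows from a representation as in the previous implication, since a singleton carries only one tournament.

Now fix $s\to t$. Every finite subset of $\{t\}\cup N^-_s$ can be moved into $N^-_s$ by a permutation fixing $s$. Hence the marginal of $q$ on $A=\{s^*,t\}\sqcup N^-_s$ is $p_A$. By construction, it satisfies $\ci{\{s^*\}}{\{t\}}{N^-_s}$. After relabelling $A$ as $\N$, this is the tail property for $p$.
\end{proof}

\section{Proof of the Quantum Theorems}

We pass from quantum to classical systems by an informationally complete measurement, as Caves, Fuchs and Schack do for sequences \cite{cfs}. Conditioning on the outcomes at other sites is also the method behind the product-state approximations of \cite{bh}.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
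(1) Let $a_1,a_2,\dots$ be dense in $\{a\in\cA:0\le a\le1\}$, and list the elements $2^{-m}a_m$ and $2^{-m}(1-a_m)$ as $(e_n)_{n\in\N}$. These are positive, have dense linear span, and sum absolutely to $1$. For finite $F\subseteq J$ and $u\in\N^F$, put $e_u=\bigotimes_{j\in F}e_{u_j}$. The $e_u$ have dense span in $\cA^{\otimes F}$. Therefore, a sequence of states on $\cA^{\otimes F}$ that converges on every $e_u$ converges to a state.

Let $\omega$ be $G$-invariant. The formula $\Prob(x_F=u)=\omega(e_u)$ defines a $G$-invariant random element $x$ of $\N^J$. For disjoint finite sets $F$ and $F'$, the functional
\[
a\mapsto\frac{\omega(a\otimes e_{x_{F'}})}{\omega(e_{x_{F'}})}
\]
is almost surely a well-defined state on $\cA^{\otimes F}$. Its value on $e_u$ is $\Prob(x_F=u\mid x_{F'})$. Let $F'$ increase to $J\setminus F$ along a sequence. By martingale convergence, we obtain a random state $\rho_F$ on $\cA^{\otimes F}$ with
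\[
\rho_F(e_u)=\Prob(x_F=u\mid x_{J\setminus F}).
\]
By the last assertion of Theorem~\ref{thm:main}, the right-hand side factorizes over the intersections of $F$ with the clusters. By density, $\rho_F$ is almost surely a product over the clusters.

For $F_0\subseteq F$ and $u\in\N^{F_0}$, summing over the remaining outcomes gives $\rho_F(e_u)=\Prob(x_{F_0}=u\mid x_{J\setminus F})$. Now let $F$ increase to $J$. By backward martingale convergence, the restrictions of $\rho_F$ to each $\cA^{\otimes F_0}$ converge almost surely. The limits define a random state $\rho$ on $\cA^{\otimes J}$ with
\[
\rho(e_u)=\Prob(x_{F_0}=u\mid\mathcal T),\qquad\text{where }\mathcal T=\bigcap_{F\text{ finite}}\sigma(x_{J\setminus F}).
\]
The product property passes to the limit, and $\E\rho=\omega$. The law of $\rho$ is $G$-invariant because $G$ preserves both $\mathcal T$ and the law of $x$.

(2) Consider the graph on $J$ with edges $\{gi,gj\}$ for $g\in G$. Its degrees are at most $|G_i\,j|+|G_j\,i|$, which is finite. Give the edges independent uniform labels, and keep those whose label is smaller than the labels of all adjacent edges. This is a $G$-invariant random matching, and it contains $\{i,j\}$ with some probability $c>0$.

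For $0<\delta<1$, put the symmetric vector $\sqrt{1-\delta^2}\,|00\rangle+\delta\,|11\rangle$ on each matched pair and $|0\rangle$ on each unmatched site. Averaging over the matching gives a $G$-invariant state. Let $\tau$ be its density matrix on $\{i,j\}$. When $i$ and $j$ are not matched to each other, they contribute a product of diagonal matrices, each giving weight at most $\delta^2$ to $|1\rangle$. Hence
\[
\langle00|\tau|11\rangle=c\,\delta\sqrt{1-\delta^2},\qquad\langle01|\tau|01\rangle\le\delta^2,\qquad\langle10|\tau|10\rangle\le\delta^2.
\]
The principal minor of the partial transpose of $\tau$ on $|01\rangle$ and $|10\rangle$ is therefore at most $\delta^4-c^2\delta^2(1-\delta^2)$, which is negative for small $\delta$. A mixture of product states has a positive partial transpose \cite{peres}, so $\tau$ is entangled.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
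States of the displayed form have the stated invariance. Conversely, let $\omega$ be invariant under all permutations. The clusters are singletons, so Theorem~\ref{thm:quantum} gives $\omega=\E\bigotimes_e\rho_e$ for an exchangeable array $(\rho_e)$ with values in the state space of $\cA$. This space is compact and metrizable. By Theorem~\ref{thm:classical}, we may take $\rho_e=F((\xi_T)_{T\subseteq e})$ with $F$ symmetric. Each $\xi_e$ occurs in only one factor, so integrating it out gives $f$.

If $\omega$ is only invariant under increasing maps, its finite marginals define a state indexed by the $d$-element subsets of $\Q$ that is invariant under $\Aut(\Q,<)$. The clusters are again singletons. The same argument applies, now with the pattern of linear orders.
\end{proof}

\end{document}
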